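\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{stat}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{pf}{\par\noindent\textsc{Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}
\begin{center}
{\LARGE An Area Term in the Positive Energy-Momentum Theorem for Maximal AdS-Asymptotically Hyperbolic Manifolds\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{The Energy-Momentum}

\subsection{Introduction}

This paper strengthens Maerten's positive energy-momentum theorem \cite{M} for maximal initial data with an inner boundary. We show that the energy exceeds the sum of the angular momenta by an explicit amount, determined by the area needed to enclose the boundary. No symmetry is assumed, and the area and the angular momenta may have any size. In space dimension four, the constant is optimal at every angular velocity.

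Maerten proved that the global charges of Chru\'sciel and Nagy \cite{CN} define a non-negative Hermitian form, which extended the time-symmetric theorem of Chru\'sciel and Herzlich \cite{CH}. The resulting inequalities were developed by Chru\'sciel, Maerten and Tod \cite{CMT} and by Wang, Xie and Zhang \cite{WXZ}. Hirsch and Zhang \cite{HZ} studied the case of equality, and Raulot \cite{R} added an electric charge and new boundary conditions. None of these inequalities contains an area term.

Such a term is predicted by cosmic censorship \cite{GPP,IO}. Without angular momentum, the corresponding Penrose inequality was verified for certain perturbations of Schwarzschild--AdS by Khuri and Kopi\'nski \cite{KK}, and the recent preprints \cite{O1,O2} establish it in dimension three. For axisymmetric data, Cha and Khuri \cite{CK} reduced a mass-angular momentum inequality to the solvability of a coupled system. Our aim is a single inequality involving both the area and the angular momenta.

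\subsection{Some Definitions and Notations}

Throughout, $M$ is a smooth connected manifold of dimension $n\geq3$ with compact non-empty boundary, $g$ is a Riemannian metric and $k$ is a symmetric 2-tensor. The metric of $\mathbb H^n$ is $b=dr^2+\sinh^2r\,g_{\mathbb S^{n-1}}$, and $\omega$ is the area of the unit sphere $\mathbb S^{n-1}$.

\begin{stat}{Definition}
The triple $(M,g,k)$ is AdS-asymptotically hyperbolic if the complement of a compact subset of $M$ is identified with the exterior of a ball of $\mathbb H^n$ in such a way that, for some $\tau>n/2$, the tensor $\gamma=g-b$ with two derivatives and the tensor $k$ with one derivative are $O(e^{-\tau r})$. It is maximal if $\tr_gk=0$.
\end{stat}

For maximal data, the energy and momentum densities are
\[
\mu=\tfrac12\big(\mathrm{Scal}^g+n(n-1)-|k|^2\big),\qquad J=\dv k .
\]
Let $V=a_0\cosh r+\sum a_i\vartheta^i\sinh r$, with $\vartheta\in\mathbb S^{n-1}$, be a solution of $\mathrm{Hess}_bV=Vb$, and let $X$ be a Killing field of $b$. If $e^r(|\mu|+|J|)$ is integrable, the global charge
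\[
\cH(V,X)=\lim_{r\to\infty}\int_{S_r}\Big(V(\dv\gamma-d\tr\gamma)-\gamma(\nabla V,\cdot)+(\tr\gamma)\,dV-2k(X,\cdot)\Big)(\partial_r)
\]
exists \cite{CN,M}. Here $S_r$ is the coordinate sphere and all operations are those of $b$. This is the normalisation of \cite{M}, which is $16\pi$ times the physical one. When $V\geq0$ we put $\|V\|=(a_0^2-\sum a_i^2)^{1/2}$.

An imaginary Killing spinor $\phi$ of $\mathbb H^n$ determines such a couple $(V_\phi,X_\phi)$ (cf.\ section 2.1), and Maerten's form is $Q(\phi)=\cH(V_\phi,X_\phi)$. We write $\mathcal C$ for the cone of finite sums of these couples.

The energy is $E=\cH(\cosh r,0)$. The charges of the rotations about the origin form a skew-symmetric matrix. Its normal form consists of $\lfloor n/2\rfloor$ blocks with entries $j_1,j_2,\dots$, and we set
\[
j=|j_1|+\dots+|j_{\lfloor n/2\rfloor}| .
\]

Along $\partial M$, let $\nu$ be the unit normal pointing into $M$, let $H=\dv_{\partial M}\nu$ be the mean curvature, and let $k(\nu)^\top$ be the tangential part of $k(\nu)$. Finally, $A$ is the infimum of the areas of the closed smooth hypersurfaces which separate $\partial M$ from infinity, and $R$ is defined by $A=\omega R^{n-1}$. We have $A>0$, since such a hypersurface crosses every curve of a fixed tube which starts on $\partial M$ and is radial near infinity.

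\subsection{Statement of the Theorems and Comments}

Maerten's theorem states that $Q\geq0$, that is $\cH\geq0$ on $\mathcal C$, for spin data which satisfy the dominant energy condition and $H+|k(\nu)^\top|\leq n-1$. (We use the form of his boundary condition given in \cite{CMT}.) Our main result is the following.

\begin{stat}{Energy-Momentum-Area Theorem}
Let $(M^n,g,k)$ be a maximal AdS-asymptotically hyperbolic spin manifold such that
\begin{itemize}
\item[(i)] $e^r(|\mu|+|J|)$ is integrable;
\item[(ii)] $\mu\geq|J|$;
\item[(iii)] $H+|k(\nu)^\top|\leq(n-1)\theta$ on $\partial M$, for a constant $\theta\in[0,1)$. If $\theta=0$, any component of $\partial M$ may instead be weakly future and past trapped, that is $H+|\tr_{\partial M}k|\leq0$.
\end{itemize}
Put $B=(n-1)\,\omega\,(1-\theta^2)R^n$. Then, for all $(V,X)\in\mathcal C$ and all $\Omega\in[0,1]$,
\begin{equation}\label{main}
\cH(V,\Omega X)\ \geq\ (1-\Omega^2)^p\,\|V\|\,B ,
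\end{equation}
where $p=\frac{n}{2(n-1)}$ if $n\leq4$ or $\Omega\leq\frac35$, and $p=\frac{n-2}{n-1}$ otherwise.
\end{stat}

The case $\Omega=1$ is the inequality $Q\geq0$. Since $p<1$, the values of $\Omega$ near $1$ improve it strictly whenever $\|V\|>0$. In particular, the bound $E\geq j$ of \cite{M,CMT} acquires a gap.

\begin{stat}{Corollary}
Under the same assumptions, for all $\Omega\in[0,1]$,
\begin{equation}\label{cor}
E\ \geq\ \Omega\,j+(1-\Omega^2)^pB .
\end{equation}
Consequently
\[
E^2(E^2-j^2)\geq B^4\quad(n=3),\qquad\qquad E^{n-3}(E^2-j^2)\geq B^{n-1}\quad(n\geq4).
\]
\end{stat}

Both statements apply to complete data without boundary which have several AdS ends. Indeed, cutting all ends but one along large spheres produces a boundary which satisfies (iii) with $\theta=0$. As for optimality, we have the

\begin{stat}{Theorem}
If $n$ is even and $0\leq\Omega<1$, there is a sequence of vacuum data satisfying the above assumptions with $\theta=0$, for which
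\[
(E-\Omega j)/B\longrightarrow(1-\Omega^2)^{\frac n{2(n-1)}} .
\]
For every $n\geq3$ and every $\theta\in[0,1)$, there is such a sequence with $E/B\to1$.
\end{stat}

Thus the coefficient of $R^n$ in \eqref{cor} cannot be increased when $n=4$, whatever the value of $\Omega<1$. The same holds in all even dimensions for $\Omega\leq\frac35$, and in all dimensions for $\Omega=0$.

Our result falls short of the full Penrose inequality with angular momentum. For $n=3$ and $\theta=0$, the Kerr--AdS family suggests $E^2-j^2\geq\big(8\pi(R+R^3)\big)^2$, for any weakly future trapped boundary and without maximality. We do not prove this. Our argument needs maximality and condition (iii), and it misses the term $R^{n-2}$, which dominates for small black holes. In particular, for $n=3$ and $\Omega=0$ the bounds of \cite{O1,O2} are stronger. We do not claim that $p$ is optimal in odd dimensions, or for $n\geq5$ and $\Omega>\frac35$.

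The proof is a nonlinear version of Witten's argument \cite{Wi}. Variable Killing constants were used by Boucher \cite{Bo}, who let them depend on a scalar field, and potentials depending on the point appear in \cite{CZ,CW}. Herzlich \cite{He} obtained a Penrose-like inequality from a linear Dirac equation. Here the Killing constant and the coefficient of $k$ both depend on the length of the unknown spinor. They are modelled on a boosted planar black hole, which is the local picture of a large rotating black hole in \cite{BLLM}.

\subsection{Organisation of the Paper}

Section 2 derives a Bochner-Lichnerowicz-Weitzenb\"ock-Witten formula containing two arbitrary functions. In section 3 we choose these functions, solve the associated semilinear Dirac equation, and prove \eqref{main} and the corollary. Section 4 gives the examples. The appendix contains two elementary lemmas.

\section{Geometric Background}

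\subsection{Spinor Bundle and Bilinears}

Let $\Sigma$ be the sum of two copies of the spinor bundle of $(M,g)$. It carries the Levi-Civita connection $\nabla$ and the actions
\[
U\cdot(\psi_1,\psi_2)=(U\psi_1,-U\psi_2),\qquad e_0\cdot(\psi_1,\psi_2)=(\psi_2,\psi_1).
\]
A spinor field will be a section of a finite sum of copies of $\Sigma$, and $\la\cdot,\cdot\ra$ denotes the real part of the Hermitian product. For a tangent vector $U$ we put
\[
\alpha(U)=-\mathbf i\,U\cdot\ ,\qquad \beta(U)=U\cdot e_0\cdot\ ,
\]
and we write $\alpha_i,\beta_i$ for their values on an orthonormal frame. These endomorphisms are Hermitian and anticommute with $e_0$. Moreover
\begin{equation}\label{cliff}
\alpha(U)^2=\beta(U)^2=|U|^2,\qquad \alpha(U)\beta(U)=-\beta(U)\alpha(U),\qquad \sum_{i,l}k_{il}\,\alpha_i\beta_l=0 .
\end{equation}
The last relation holds because $k$ is symmetric and trace-free.

To a spinor $\psi$ we attach a number $N$ and two vectors $X,Y$, given by
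\[
N=|\psi|^2,\qquad X_i=\la\beta_i\psi,\psi\ra,\qquad Y_i=\la\alpha_i\psi,\psi\ra .
\]
We put $x=X/N$ and $y=Y/N$, with $x=y=0$ if $\psi=0$. By \eqref{cliff}, $\la x,U\ra^2+\la y,U\ra^2\leq|U|^2$ for all $U$. So the Gram matrix of $x,y$ is at most the identity, that is
\begin{equation}\label{gram}
|x|\leq1,\qquad|y|\leq1,\qquad\la x,y\ra^2\leq(1-|x|^2)(1-|y|^2).
\end{equation}

We shall use the operators
\[
\D=\sum\alpha_i\nabla_i,\qquad\widehat\nabla_i=\nabla_i-\tfrac12\alpha_i,\qquad\widehat\D=\sum\alpha_i\widehat\nabla_i=\D-\tfrac n2 .
\]
An imaginary Killing spinor of $\mathbb H^n$ is a solution of $\widehat\nabla\phi=0$, and $(V_\phi,X_\phi)$ is its couple $(N,X)$. Its vector $Y$ equals $\nabla V_\phi$. As we allow several copies of $\Sigma$, every element of $\mathcal C$ comes from a single $\phi$.

\subsection{A Nonlinear Bochner-Lichnerowicz-Weitzenb\"ock-Witten Formula}

The Lichnerowicz formula says that the vector field $\Theta_i=\la\nabla_i\psi-\alpha_i\D\psi,\psi\ra$ satisfies
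\[
\dv\Theta=|\nabla\psi|^2-|\D\psi|^2+\tfrac14\mathrm{Scal}^gN .
\]
Let $W$ and $\lambda$ be $C^1$ functions of $N$, and let a prime denote $d/dN$. We define
\begin{align*}
Z&=\Theta+\tfrac{n-1}2\,WY-\tfrac12\lambda\,k(X),\\
w&=-W'\,Y+\tfrac1{n-1}\lambda'\,k(X),\\
2\eta_i&=W\alpha_i\psi+(n-1)w_i\psi-\alpha_i\alpha(w)\psi+\lambda\sum_lk_{il}\beta_l\psi .
\end{align*}

\begin{stat}{Lemma}
For every smooth spinor field we have $\dv Z=P$, where
\begin{equation}\label{P}
P=|\nabla\psi-\eta|^2-\big|\D\psi-\tfrac12(nW-\alpha(w))\psi\big|^2+\tfrac12\big(\mu N-\lambda J(X)\big)+\tfrac{n-1}4\,N\,I(W,\lambda,w)
\end{equation}
and
\[
I(W,\lambda,w)=\frac{1-\lambda^2}{n-1}|k|^2-2\lambda\,k(x,w)+n(W^2-1)-2W\la w,y\ra-(n-2)|w|^2 .
\]
\end{stat}

\begin{pf}
Put $\kappa_i=\sum_lk_{il}\beta_l\psi$. We have
\[
\nabla_iN=2\la\nabla_i\psi,\psi\ra,\qquad\dv Y=2\la\D\psi,\psi\ra,\qquad\dv\big(k(X)\big)=J(X)+2\sum\la\nabla_i\psi,\kappa_i\ra .
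\]
Consider the symmetric form $q(\xi,\zeta)=\sum\la\xi_i,\zeta_i\ra-\la\sum\alpha_i\xi_i,\sum\alpha_l\zeta_l\ra$ on spinor-valued 1-forms. Then
\[
\dv Z=q(\nabla\psi,\nabla\psi)-\sum\la\nabla_i\psi,m_i\ra+\tfrac14\mathrm{Scal}^gN-\tfrac12\lambda J(X),
\]
where $m_i=-(n-1)W\alpha_i\psi+(n-1)w_i\psi+\lambda\kappa_i$.

By \eqref{cliff}, $\sum\alpha_i\kappa_i=0$. Hence $2\sum\alpha_i\eta_i=(nW-\alpha(w))\psi$ and $m_i=2\eta_i-2\alpha_i\sum\alpha_l\eta_l$. The first two terms of $\dv Z$ therefore add up to
\[
q(\nabla\psi-\eta,\nabla\psi-\eta)-q(\eta,\eta).
\]
To compute $4q(\eta,\eta)=\sum\la2\eta_i,m_i\ra$, we pair $2\eta_i$ with the three terms of $m_i$ and use $\sum|\kappa_i|^2=|k|^2N$. The results are $N$ times
\begin{gather*}
-(n-1)W\big(nW-\la w,y\ra\big),\qquad(n-1)\big(W\la w,y\ra+(n-2)|w|^2+\lambda k(x,w)\big),\\
(n-1)\lambda k(x,w)+\lambda^2|k|^2 .
\end{gather*}
Substituting $\mathrm{Scal}^g=2\mu+|k|^2-n(n-1)$ gives \eqref{P}.
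\end{pf}

The negative square in \eqref{P} vanishes on the solutions of
\begin{equation}\label{dirac}
\D\psi=\tfrac12\big(nW-\alpha(w)\big)\psi .
\end{equation}

\subsection{The Integration Formula}

Along $\partial M$, consider the boundary Dirac operator $\D_\partial=-\alpha(\nu)\sum\alpha_a\nabla_a+\frac H2$, where the sum runs over a tangent frame. It anticommutes with $\alpha(\nu)$ and with $\beta(\nu)$, and $\la\Theta,\nu\ra=\la\D_\partial\psi,\psi\ra-\frac H2N$. As in \cite{CH,M}, we impose
\begin{equation}\label{bc}
\alpha(\nu)\psi=\psi\quad\text{on }\partial M .
\end{equation}
Then $\la\D_\partial\psi,\psi\ra=0$, $Y=N\nu$ and $\la X,\nu\ra=0$. If $0\leq\lambda\leq1$ and $H+|k(\nu)^\top|\leq(n-1)\theta$, we get
\begin{equation}\label{bdry}
\la Z,\nu\ra=\tfrac12\big((n-1)WN-HN-\lambda k(\nu,X)\big)\ \geq\ \tfrac{n-1}2(W-\theta)N .
\end{equation}

For large $\ell$, let $f_\ell$ be the function which equals $1$ inside $S_\ell$, equals $0$ outside $S_{\ell+1}$, and is affine in $r$ in between. The averaged flux of a vector field is $\Phi_\ell(Z)=-\int_M\la Z,\nabla f_\ell\ra$. The divergence theorem gives
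\begin{equation}\label{int}
\Phi_\ell(Z)=\int_Mf_\ell\,P+\int_{\partial M}\la Z,\nu\ra .
\end{equation}
Suppose that $W$, $\lambda$, $NW'$ and $N\lambda'$ are bounded on $[0,\infty)$. Then $\eta$ is a continuous function of $\psi$ with linear growth. Both sides of \eqref{int}, with the boundary integrand written as in \eqref{bdry}, are thus continuous for the $H^1_{loc}$ topology. By density, \eqref{int} holds for every $\psi\in H^1_{loc}$ satisfying \eqref{bc}.

\section{Energy-Momentum-Area Theorem}

By continuity we may assume $0<\Omega<1$. We may also assume $\|V\|>0$, because $(\cosh r,0)\in\mathcal C$ (cf.\ section 5.1). Until section 3.6 we suppose that the first inequality of (iii) holds on the whole of $\partial M$. We put $\sigma=\frac{n-1}np$, so that $\sigma\geq\frac12$, and we fix a parameter $\rho>0$.

\subsection{Choice of $W$ and $\lambda$}

For $h\in(0,1)$ put $z=1-h^2$ and $w_0=\frac{nz}{2(n-1)h}$, and define
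\begin{equation}\label{profile}
W=h+w_0,\qquad\lambda=\Omega h,\qquad N=\rho\,h\,z^{-1/n}\Big(\frac{1-\Omega^2}{1-\lambda^2}\Big)^{\sigma}.
\end{equation}
The map $h\mapsto N$ is an increasing diffeomorphism onto $(0,\infty)$, so $W$ and $\lambda$ are functions of $N>0$. The key point of the paper is the following pointwise inequality.

\begin{stat}{Proposition}
For these functions, every trace-free $k$ and every $\psi\neq0$ satisfy
\[
I(W,\lambda,w)\ \geq\ w_0^2\,(1-|y|^2).
\]
\end{stat}

\begin{pf}
We introduce the positive numbers
\[
G=2h^2+nz,\qquad T=\frac{n-2}{n-1}\,nz,\qquad L=\frac{2\sigma nz\lambda^2}{1-\lambda^2},\qquad t=\frac L{G+L}.
\]
From \eqref{profile} we obtain
\begin{gather*}
2hW=G-T,\qquad2h(n-2)w_0=T,\qquad n(W^2-1)=2Ww_0+(n-2)w_0^2,\\
\frac{d\log N}{dh}=\frac{G+L}{nzh},\qquad\frac{dW}{dh}=-\frac G{2(n-1)h^2},
\end{gather*}
and therefore
\begin{equation}\label{der}
NW'=-(1-t)w_0,\qquad N\lambda'=\frac{nz\lambda}{G+L}.
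\end{equation}
Write $k=\frac L{2h\lambda}K$ and $v=K(x)$. Then $w=w_0\bar v$ with $\bar v=(1-t)y+tv$, and
\begin{align}
\frac{2h}{w_0}\,I&=2L\big(\sigma|K|^2-\la v,\bar v\ra\big)+2(G-T)\big(1-\la\bar v,y\ra\big)+T\big(1-|\bar v|^2\big)\notag\\
&=2L\big(\sigma|K|^2-|v|^2\big)+t(2G-Tt)\,|v-y|^2+(2G-T)\big(1-|y|^2\big).\label{squares}
\end{align}
In the second line, the terms in $\la y,v-y\ra$ have cancelled because $L(1-t)=Gt$.

Put $c=2-2p$, so that $0<c\leq\frac{n-2}{n-1}$. We claim that
\begin{equation}\label{stab}
2G-Tt\ \geq\ c\,(G+L).
\end{equation}
Since $\lambda\leq h$, we have $L\leq2\sigma nh^2$. There are three cases.
\begin{itemize}
\item If $n\geq4$ and $p=\frac{n-2}{n-1}$, which is always so for $n=4$, then $c=\frac2{n-1}$ and $L\leq2(n-2)h^2$. Hence $c(G+L)\leq4h^2+\frac{2nz}{n-1}=2(G-T)$.
\item If $n=3$, then $c=\frac12$ and $L\leq3h^2$. Hence $c(G+L)\leq\frac52h^2+\frac32z\leq2(G-T)$.
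\item If $\Omega\leq\frac35$ and $\sigma=\frac12$, then $L\leq\frac9{16}G$ and $t\leq\frac9{25}$. Hence $2G-Tt\geq\frac{41}{25}G\geq\frac{25}{16}G\geq G+L$.
\end{itemize}
This proves \eqref{stab}. It has two consequences:
\begin{equation}\label{conseq}
t(2G-Tt)\geq cL,\qquad 2pG\geq cL .
\end{equation}

Suppose $x\neq0$, and take a frame whose first vector is $x/|x|$. As $K$ is trace-free,
\[
|K|^2\geq\frac n{n-1}K_{11}^2+2\sum_{a>1}K_{1a}^2 .
\]
Put $d=|x|^{-2}-1\geq0$. Using $\sigma\geq\frac12$ and \eqref{gram}, we find
\[
2\big(\sigma|K|^2-|v|^2\big)\geq(2pd-c)\,v_1^2,\qquad y_1^2\leq d\,(1-|y|^2).
\]
We insert these bounds in \eqref{squares}, together with \eqref{conseq} and $2G-T\geq G$:
\begin{align*}
\frac{2h}{w_0}\,I&\geq L(2pd-c)v_1^2+cL(v_1-y_1)^2+G(1-|y|^2)\\
&\geq2pL\,d\,v_1^2-2cL\,|v_1|\sqrt{d\,(1-|y|^2)}+G(1-|y|^2)\\
&\geq\Big(G-\frac{c^2L}{2p}\Big)(1-|y|^2)\ \geq\ (1-c)\,G\,(1-|y|^2).
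\end{align*}
If $x=0$, then $v=0$ and the final bound follows directly from \eqref{squares}. It remains to observe that $(1-c)G\geq\frac{nz}{n-1}=2hw_0$.
\end{pf}

We record three more properties of \eqref{profile}. The first two use \eqref{der} and the boundedness of $k$. As $N\to\infty$, we have $z\sim(\rho/N)^n$, so
\begin{equation}\label{large}
W-1\sim\frac{\rho^n}{2(n-1)N^n},\qquad|NW'|+|N\lambda'|+|\Omega-\lambda|=O(N^{-n}).
\end{equation}
Near $N=0$, the functions $h$ and $NW$ are smooth in $N$, and
\begin{equation}\label{small}
\lambda=O(N),\qquad w_0=W+O(N),\qquad w=Wy+O(N).
\end{equation}
Finally, for $0\leq\theta<1$,
\begin{equation}\label{U}
(W-\theta)N\ \geq\ U_\theta:=\frac{n\rho}{2(n-1)}\,(1-\Omega^2)^\sigma(1-\theta^2)^{\frac{n-1}n}.
\end{equation}
Indeed $W\geq1$ and $N\geq\rho(1-\Omega^2)^\sigma hz^{-1/n}$. The $h$-derivative of $(W-\theta)hz^{-1/n}$ is $h-\theta$ times that of $hz^{-1/n}$. So this function is smallest at $h=\theta$, which gives \eqref{U}.

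\subsection{Truncation and the Area Term}

The function $W$ is singular at $N=0$. We remove the singularity over a long logarithmic range of $N$, and this produces the area.

\begin{stat}{Proposition}
Let $0<\delta<\frac1{4n}$. For small $\varepsilon>0$ there exist functions $\widetilde W,\widetilde\lambda\in C^1[0,\infty)$ and a Lipschitz function $u$, with $0\leq\widetilde\lambda\leq1$ and $0\leq u\leq1$, which have the following properties.
\begin{itemize}
\item[(a)] For $N\geq\varepsilon$ we have $\widetilde W=W$, $\widetilde\lambda=\lambda$ and $u=1$.
\item[(b)] $(\widetilde W-\theta)N\geq(1-3\delta)\,U_\theta\,u(N)$.
\item[(c)] If $\psi\in H^1_{loc}$ solves \eqref{dirac} for $\widetilde W,\widetilde\lambda$, then almost everywhere
\[
P\ \geq\ (1-3\delta)\,\tfrac{n-1}2\,U_\theta\,|\nabla u(N)| .
\]
\end{itemize}
\end{stat}

\begin{pf}
Choose a continuous function $s_0:(0,1]\to[0,1]$, positive on $(0,1)$, which equals $1$ near $0$ and equals $\min(\delta,|\log a|)$ on an interval $a_0\leq a\leq1$. For $0<N\leq\varepsilon$ put
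\[
s=s_0(N/\varepsilon),\qquad\chi(N)=\exp\Big(-\int_{N/\varepsilon}^1s_0(a)\,\frac{da}a\Big),
\]
and put $\chi=1$ for $N\geq\varepsilon$. Then $\chi$ is $C^1$, it is linear near $0$, and $N\chi'=s\chi$. If $a_0$ is small enough, then on $(0,\varepsilon]$
\begin{equation}\label{chi}
\chi\geq N/\varepsilon,\qquad1-\chi^2\leq Cs,\qquad s\leq\delta\ \text{ wherever }\chi\geq\delta,
\end{equation}
with $C$ independent of $\varepsilon$. We define
\[
\widetilde W=\chi W,\qquad\widetilde\lambda=\chi\lambda,\qquad u=\frac{(\chi-\delta)_+}{1-\delta}\leq\chi .
\]
Property (a) is clear. For $N\geq\varepsilon$, (b) follows from \eqref{U}, and (c) follows from (ii) and section 3.1. Where $N=0$, both are trivial.

Assume now $0<N<\varepsilon$. By \eqref{U} and \eqref{chi},
\[
\widetilde W\geq U_0/\varepsilon,\qquad(\widetilde W-\theta)N\geq\chi\,(U_0-\varepsilon).
\]
The second inequality gives (b) for small $\varepsilon$, since $U_0\geq U_\theta$.

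For (c), note that the new vector $w$ is $\widetilde w=\chi(w-s\bar w)$, where
\[
\bar w=Wy-\frac\lambda{n-1}k(x)=Wy+O(N).
\]
The expression $I$ is the sum of $\frac{|k|^2}{n-1}-n$ and of a quadratic form in $(W,\lambda,w)$. Hence
\[
\widetilde I:=I(\widetilde W,\widetilde\lambda,\widetilde w)\geq-n(1-\chi^2)+\chi^2\,I(W,\lambda,w-s\bar w).
\]
By \eqref{small},
\begin{align*}
I(W,\lambda,w-s\bar w)-I(W,\lambda,w)&=2s\la\lambda k(x)+Wy+(n-2)w,\bar w\ra-(n-2)s^2|\bar w|^2\\
&=s\big(2(n-1)-(n-2)s\big)W^2|y|^2+O(s).
\end{align*}
Let $o(1)$ denote quantities which tend to $0$ uniformly as $\varepsilon\to0$, with $\delta$ fixed. Section 3.1, \eqref{chi} and $\widetilde W\geq U_0/\varepsilon$ give
\[
\widetilde I\geq\widetilde W^2\Big(\tfrac12(1-|y|^2)+s\big(2(n-1)-(n-2)s\big)|y|^2-o(1)\,s\Big).
\]
Thus $\widetilde I\geq0$ for small $\varepsilon$, so $P\geq0$. This proves (c) where $\chi\leq\delta$.

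Where $\chi>\delta$ we have $s\leq\delta$, and the last display gives $\widetilde I\geq2(n-1)(1-\delta)s\widetilde W^2$. With $\zeta=\nabla\psi-\eta$ we obtain
\[
P\geq|\zeta|^2+\tfrac{(n-1)^2}2(1-\delta)\,sN\widetilde W^2 .
\]
On the other hand, the definition of $\eta$ gives
\[
\nabla_iN=N\big(\widetilde Wy+(n-2)\widetilde w+\widetilde\lambda k(x)\big)_i+2\la\zeta_i,\psi\ra .
\]
So $|\nabla N|\leq(n-1+o(1))N\widetilde W+2\sqrt N|\zeta|$. By Young's inequality and $s\leq\delta$, for small $\varepsilon$,
\[
\tfrac{n-1}2\,s\widetilde W|\nabla N|\leq|\zeta|^2+\tfrac{(n-1)^2}2(1+\delta)\,sN\widetilde W^2\leq\frac{1+\delta}{1-\delta}\,P .
\]
Finally $s\widetilde W|\nabla N|=NW\chi'|\nabla N|\geq(1-\delta)U_0|\nabla u(N)|$, and $\frac{(1-\delta)^2}{1+\delta}\geq1-3\delta$.
\end{pf}

From now on $\delta$ and $\varepsilon$ are fixed, and $W,\lambda$ denote the truncated functions.

\subsection{Analysis of the Dirac Equation}

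Let $H^1_-$ be the space of $H^1$ spinor fields which satisfy \eqref{bc}. The following linear result is essentially contained in \cite{CH,M}.

\begin{stat}{Lemma}
The operator $\widehat\D:H^1_-\to L^2$ is an isomorphism.
\end{stat}

\begin{pf}
Let $\xi\in H^1_-$. Formula \eqref{int} with the constant functions $W=1$, $\lambda=0$ gives $\|\widehat\nabla\xi\|_{L^2}\leq\|\widehat\D\xi\|_{L^2}$. Integrating $\dv Y=2\la\D\xi,\xi\ra$ gives
\[
\int_M\la\widehat\D\xi,\xi\ra=-\frac12\int_{\partial M}|\xi|^2-\frac n2\int_M|\xi|^2,
\]
so $\frac n2\|\xi\|_{L^2}\leq\|\widehat\D\xi\|_{L^2}$. Thus $\widehat\D$ is injective with closed range.

A field $\zeta\in L^2$ orthogonal to the range is a weak solution of $\D\zeta=-\frac n2\zeta$, with the adjoint condition $\alpha(\nu)\zeta=-\zeta$. A boundary condition given by a Hermitian involution which anticommutes with $\D_\partial$ is elliptic, and its weak solutions are smooth up to the boundary \cite{BB}. Integrating $\dv Y$ for $\zeta$, with the cutoffs $f_\ell$, gives $-n\int_M|\zeta|^2=\int_{\partial M}|\zeta|^2$. Hence $\zeta=0$.
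\end{pf}

Let $\phi$ be an imaginary Killing spinor such that $(V_\phi,X_\phi)$ is the given element of $\mathcal C$. We write $V=V_\phi$. Since $\|V\|>0$, this function is comparable to $e^r$. We transfer $\phi$ to the end of $M$ by the symmetric gauge which maps $b$-frames to $g$-frames, and multiply it by a cutoff function equal to $1$ near infinity and to $0$ near $\partial M$. Call the result $\psi_0$. We use the following facts from \cite{CH}, which are also the case $k=0$ of sections 3.1 and 3.2 of \cite{M}:
\begin{equation}\label{known}
\widehat\nabla\psi_0\in L^2,\qquad\lim_{\ell\to\infty}\Phi_\ell\Big(\Theta(\psi_0)+\tfrac{n-1}2Y(\psi_0)\Big)=\tfrac14\cH(V,0).
\end{equation}

\begin{stat}{Proposition}
There exists $\xi\in H^1_-$ such that $\psi=\psi_0+\xi$ solves \eqref{dirac}.
\end{stat}

\begin{pf}
The equation reads $\widehat\D\psi=F(\psi)$, where $F(\psi)=\frac12\big(n(W-1)-\alpha(w)\big)\psi$. The map $F$ is continuous, and $|F(\psi)|\leq C(1+|\psi|)^{1-2n}$ by \eqref{large}. In particular $F$ is bounded. Separating the cases $|\xi|\leq\frac12|\psi_0|$ and $|\xi|>\frac12|\psi_0|$, we get near infinity
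\[
|F(\psi_0+\xi)|\leq C\big(e^{(\frac12-n)r}+e^{-r/2}|\xi|\big).
\]
For all large $\ell$ it follows that
\begin{equation}\label{tail}
\|F(\psi_0+\xi)\|_{L^2(r\geq\ell)}\leq Ce^{-\ell/2}\big(1+\|\xi\|_{L^2}\big).
\end{equation}
Consider the map
\[
\xi\longmapsto\widehat\D^{-1}\big(F(\psi_0+\xi)-\widehat\D\psi_0\big).
\]
By \eqref{tail} for one large $\ell$ and the boundedness of $F$, it preserves a large closed ball of $H^1_-$. It also takes weakly convergent sequences to strongly convergent ones. This follows from Rellich's theorem and dominated convergence on compact sets, and from \eqref{tail} near infinity. Schauder's theorem provides a fixed point.
\end{pf}

\subsection{The Flux at Infinity}

\begin{stat}{Proposition}
For $\psi=\psi_0+\xi$ with $\xi\in H^1$, we have
\[
4\lim_{\ell\to\infty}\Phi_\ell(Z)=\cH(V,\Omega X_\phi)+\omega\,\rho^n\,\|V\|^{1-n}.
\]
\end{stat}

\begin{pf}
We split $Z=Z_1+Z_2+Z_3$, where
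\[
Z_1=\Theta+\tfrac{n-1}2Y,\qquad Z_2=-\tfrac\Omega2k(X),\qquad Z_3=\tfrac{n-1}2(W-1)Y+\tfrac12(\Omega-\lambda)k(X).
\]

The first field is the quadratic expression $(Z_1)_i=-\sum_{l\neq i}\la\alpha_i\alpha_l\widehat\nabla_l\psi,\psi\ra$. Its two mixed terms in $\psi_0$ and $\xi$ differ by the divergence of the 2-form $\la\alpha_i\alpha_l\xi,\psi_0\ra$, $i\neq l$. So they have the same flux, and $\Phi_\ell(Z_1(\psi))-\Phi_\ell(Z_1(\psi_0))$ is bounded by a constant times
\[
\int_{\ell\leq r\leq\ell+1}|\xi|\big(|\widehat\nabla\psi_0|+|\widehat\nabla\xi|\big).
\]
This tends to $0$. By \eqref{known}, $\Phi_\ell(Z_1)\to\frac14\cH(V,0)$.

Since $\tau>n/2$, we have $|k||\psi_0|\in L^2$. Hence $\xi$ does not contribute to the limit of $\Phi_\ell(Z_2)$. Replacing $g$ by $b$ changes this flux by $O(e^{(n-2\tau)\ell})$. So $\Phi_\ell(Z_2)\to\frac14\cH(0,\Omega X_\phi)$.

The field $Z_3$ is bounded by \eqref{large}. The set $\{|\xi|>1\}$ has finite volume, so it does not contribute in the limit. On its complement, $N\sim V$ and $\la Y,\nabla r\ra\sim\partial_rV\sim V$, uniformly as $r\to\infty$. As $k\to0$, \eqref{large} gives $\la Z_3,\nabla r\ra\sim\frac14\rho^nV^{1-n}$ there. Finally
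\[
\lim_{r\to\infty}\int_{S_r}V^{1-n}=\int_{\mathbb S^{n-1}}\Big(a_0+\sum a_i\vartheta^i\Big)^{1-n}=\omega\,\|V\|^{1-n},
\]
because for $\|V\|=1$ the integrand is the Jacobian of a conformal diffeomorphism of the sphere.
\end{pf}

\subsection{End of the Proof}

We apply \eqref{int} to the solution of section 3.3 and let $\ell\to\infty$. Writing $u$ for $u(N)$, we obtain from \eqref{bdry} and sections 3.2 and 3.4
\begin{equation}\label{final}
\cH(V,\Omega X_\phi)+\omega\rho^n\|V\|^{1-n}\ \geq\ (1-3\delta)\,2(n-1)\,U_\theta\Big(\int_M|\nabla u|+\int_{\partial M}u\Big).
\end{equation}
The function $1-u$ vanishes outside $\{N<\varepsilon\}$. This set has finite volume, because $\xi\in L^2$ and $|\psi_0|\to\infty$. By section 5.2, the last bracket is at least $A$. Letting $\delta\to0$, we find that for every $\rho>0$
\[
\cH(V,\Omega X_\phi)\ \geq\ n\rho A'-\omega\rho^n\|V\|^{1-n},\qquad A'=(1-\Omega^2)^\sigma(1-\theta^2)^{\frac{n-1}n}A .
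\]
For $\rho=\|V\|(A'/\omega)^{1/(n-1)}$, the right-hand side equals
\[
(n-1)\,\omega\,\|V\|\,(A'/\omega)^{\frac n{n-1}}=(1-\Omega^2)^p\|V\|B .
\]
This is \eqref{main}.

Inequality \eqref{cor} follows by taking the couples of section 5.1, with signs such that $\cH(0,X)=-j$. It gives $E\geq B>0$ and $E\geq j$. If $E=j$, then $(1-\Omega)E\geq(1-\Omega^2)^pB$, which fails for $\Omega$ near $1$ because $p<1$. We may therefore take $\Omega=j/E<1$, and we get
\[
E\,(1-j^2/E^2)^{1-p}\geq B .
\]
For $n=3$ we have $1-p=\frac14$, and for $n\geq4$ we have $1-p\geq\frac1{n-1}$. This proves the corollary.

\subsection{Trapped Components}

Suppose now that $\theta=0$, and let $\Gamma$ be the union of the components of $\partial M$ on which we assume $H+|\tr_{\partial M}k|\leq0$. Let $M'$ be a second copy of $(M,g,k)$, cut off along a large coordinate sphere. For the normal pointing into $M'$, this sphere has $H$ close to $-(n-1)$, so $H+|k(\nu)^\top|\leq0$ there.

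We work with a spinor field $\psi$ on $M$ and a spinor field $\psi'$ on $M'$. In this section a prime refers to $M'$. On the two copies of $\Gamma$ we impose
\[
\psi'=\beta(\nu)\psi ,
\]
and on all other boundary components we impose \eqref{bc}. The isometry $\beta(\nu)$ anticommutes with $\D_\partial$, with $\alpha(\nu)$, and with $\beta(U)$ for $U$ tangent to $\Gamma$. Hence, along $\Gamma$,
\[
N'=N,\qquad\la Y+Y',\nu\ra=0,\qquad X+X'=2\la X,\nu\ra\nu .
\]
Since $k(\nu,\nu)=-\tr_{\partial M}k$, it follows that
\[
\la Z+Z',\nu\ra=-HN-\lambda\,k(\nu,\nu)\la X,\nu\ra\geq0 .
\]

The new condition is given by the Hermitian involution $(\psi,\psi')\mapsto(\beta(\nu)\psi',\beta(\nu)\psi)$. This involution anticommutes with $\D_\partial$ and with $\alpha(\nu)$, so the condition is elliptic and is its own adjoint. In the lemma of section 3.3, $\Gamma$ contributes a term of the right sign to \eqref{int} and nothing to the integrals of $\dv Y$. The lemma therefore holds on $M\sqcup M'$. As $M'$ is compact, the fixed point argument is unchanged, with $\psi_0=0$ on $M'$.

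We arrive at \eqref{final}, with the bracket replaced by
\[
\int_M|\nabla u|+\int_{M'}|\nabla u'|+\int_{\partial M\setminus\Gamma}u+\int_{\partial M'\setminus\Gamma}u' .
\]
Regard $u'$ as a function on $M$, extended by zero. Then $u-u'$ has zero trace on $\Gamma$, and section 5.2 applied to $u-u'$ shows that this sum is at least $A$. The rest of section 3.5 applies as it stands, and the proof of the theorem is complete.\hfill$\square$

\section{Sharpness}

We prove the last theorem of section 1.3. Let $n$ be even. We use the Kerr--AdS space-times with equal rotation parameters, in the form given by Kunduri, Lucietti and Reall \cite[section 2]{KLR}. They depend on two parameters $m>0$ and $a\in[0,1)$. Their constant time slices are maximal vacuum data, with $\tau=n$ and
\[
g=\frac{d\varrho^2}{1+\varrho^2-2m(1-a^2)\varrho^{2-n}+2ma^2\varrho^{-n}}+\varrho^2g_{\mathbb S^{n-1}}+2ma^2\varrho^{2-n}\,\varsigma^2 ,
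\]
where $\varsigma$ is the unit 1-form dual to the Hopf field. The tensor $k$ is a multiple of $d\varrho\odot\varsigma$. In our normalisation, their charges are
\[
E=2\omega m\,(n-1+a^2),\qquad j=2\omega m\,na .
\]

Take $a=\Omega$ and let $m\to\infty$. The largest zero $\varrho_+$ of the denominator is then simple, and $\varrho_+^n\sim2m(1-a^2)$. Let $M$ be the region $\varrho\geq\varrho_+$. Its boundary is the bifurcation sphere, where $H=\tr_{\partial M}k=0$, so (iii) holds with $\theta=0$.

The level set of $\varrho$ has area
\[
A(\varrho)=\omega\big(\varrho^{2n-2}+2ma^2\varrho^{n-2}\big)^{1/2},
\]
which is increasing. The unit radial field multiplied by $A(\varrho_+)/A(\varrho)$ is divergence-free and has length at most $1$. Hence $A=A(\varrho_+)\sim\omega\varrho_+^{n-1}(1-a^2)^{-1/2}$. It follows that
\[
E-aj=2\omega m\,(n-1)(1-a^2)\sim(n-1)\,\omega\varrho_+^n\sim(1-a^2)^{\frac n{2(n-1)}}B ,
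\]
which is the first assertion.

For the second, take $a=0$. This is the Schwarzschild--AdS slice, which exists for every $n$ and has $k=0$. Given $R$, choose $2m=(1-\theta^2)R^n+R^{n-2}$. Then the sphere $\varrho=R$ has $H=(n-1)\theta$, and its exterior has $A=\omega R^{n-1}$ and $E=B+(n-1)\omega R^{n-2}$. So $E/B\to1$ as $R\to\infty$.\hfill$\square$

\section{Appendix}

\subsection{Rotations in the Cone $\mathcal C$}

The following observation is taken from \cite[section 3]{CMT}.

\begin{stat}{Lemma}
Let $X_1,\dots,X_{\lfloor n/2\rfloor}$ generate rotations of unit angular speed about the origin, in mutually orthogonal planes. For every choice of signs, $(\cosh r,\sum\pm X_l)\in\mathcal C$. In particular $(\cosh r,0)\in\mathcal C$.
\end{stat}

\begin{pf}
An imaginary Killing spinor may take any value at the origin, and it satisfies $\nabla V_\phi=Y$ and $\nabla_i(X_\phi)_l=\la\beta_l\alpha_i\phi,\phi\ra$. Choose an orthonormal frame adapted to the planes. Take the value $(\phi_1,\phi_1)$, of unit length, where $\phi_1$ is a common eigenvector of the commuting involutions $\mathbf i\,e_{2l}e_{2l-1}$. Their eigenvalues $\pm1$ can be prescribed freely.

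This value is fixed by $e_0$, so $X_\phi$ and $Y$ vanish at the origin and $V_\phi=\cosh r$. At the origin, $\nabla_{2l-1}(X_\phi)_{2l}$ is the prescribed sign. The components of $\nabla X_\phi$ outside the diagonal blocks vanish, since the corresponding endomorphism anticommutes with one of the involutions. Averaging two opposite choices of signs gives the last assertion.
\end{pf}

\subsection{The Enclosing Area}

\begin{stat}{Lemma}
If $1-u$ is integrable on $M$ and has finite total variation, then
\[
\int_M|\nabla u|+\int_{\partial M}|u|\ \geq\ A .
\]
\end{stat}

\begin{pf}
We cut off $1-u$ near infinity, cut off $u$ in a thin collar of $\partial M$, and mollify. This gives smooth functions $u_i$, equal to $0$ near $\partial M$ and to $1$ outside a compact set, such that $\limsup\int|\nabla u_i|$ is at most the left-hand side. For almost every $t\in(0,1)$, the set $\{u_i=t\}$ is a closed smooth hypersurface separating $\partial M$ from infinity. The coarea formula gives $\int|\nabla u_i|\geq A$.
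\end{pf}

\end{document}
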